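\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\nN}[1]{\|#1\|_{(N)}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\title{Long time quasi-neutral limit of the Euler-Poisson and Euler-Monge-Amp\`ere systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
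\maketitle

\begin{abstract}
We study how long a cold plasma behaves as an incompressible fluid. Near
stable two-dimensional Euler flows, including flows with hyperbolic points,
we prove the quasi-neutral limit of the pressureless Euler-Poisson and
Euler-Monge-Amp\`ere systems up to times of order
$\ep^{-1}|\log\ep|^{-1/4}$, instead of $|\log\ep|$. The data must be close
to a slow manifold, which we construct with exponential accuracy in H\"older
spaces. For Euler-Poisson near a cellular flow, we show that the time of
validity is exactly of order $|\log\eta|$, where $\eta$ is the distance
allowed to this manifold. Non-prepared data are treated in every dimension,
on the whole lifespan of a $C^{1,\alpha}$ Euler solution.
\end{abstract}

\section{Introduction}

A cold electron fluid moving over a uniform background of ions is described,
in the scaling of Loeper \cite{Lo}, by
\begin{equation}\label{sys}
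\dt\rho+\dv(\rho v)=0,\qquad \dt v+v\cdot\nabla v=\frac{\nabla\phi}{\ep}.
\end{equation}
The Euler-Poisson system $(EP_\ep)$ and the Euler-Monge-Amp\`ere system
$(EMA_\ep)$ are obtained by closing (\ref{sys}) respectively with
$$1+\ep\Delta\phi=\rho,\qquad\qquad
\det(I+\ep D^2\phi)=\rho,\quad I+\ep D^2\phi>0 .$$
As $\ep\to0$ both lead to the incompressible Euler equation
$$(E)\qquad \dt\bar v+\bar v\cdot\nabla\bar v=\nabla p,\qquad \dv\bar v=0 .$$
This is proved in \cite{Lo} for well-prepared data, on any fixed interval
where $\bar v$ is smooth, and for non-prepared data on a short interval. In
two dimensions $\bar v$ is global, so the lifespan of the plasma flow tends
to infinity. We ask how long the approximation actually holds.

\paragraph*{Physical interpretation}
The plasma carries oscillations of period $2\pi\ep$, which travel with the
fluid. Near a hyperbolic point their wavelength shrinks exponentially, while
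the displacement of the electrons does not. The charge fluctuation therefore
grows exponentially, even if the Euler flow is steady and stable. To pass the
time $|\log\ep|$, the oscillations must be smaller than any power of $\ep$,
and the flow must be shown not to generate larger ones.

\paragraph*{Geometric interpretation}
In $(EMA_\ep)$ the Lagrangian map is tied by a stiff spring to the group of
volume preserving diffeomorphisms \cite{BL,Lo}. This group is not smooth in
$L^2$, but it is analytic in H\"older topologies. Both systems then become
analytic ordinary differential equations with a single fast frequency, and
averaging costs no space derivative.

\paragraph*{Related results concerning singular perturbations}
For the Vlasov-Poisson system, the limit was obtained by Grenier \cite{Gr}
for analytic data, and by Brenier \cite{Br} and Masmoudi \cite{Ma} for cold
data. Exponentially small perturbations of analytic data are treated in
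\cite{HI}, Yudovich limits in \cite{BIR}, and the Monge-Amp\`ere coupling in
\cite{BL}. Stable homogeneous equilibria are studied in \cite{HH}, and
one-bump profiles in one dimension in \cite{BG}. See \cite{Ia} for a survey.
When the limit is a non-constant Euler flow, the estimates known to us
contain a factor $e^{Ct}$ or worse, and stop at $t=O(|\log\ep|)$.

Several of our tools are classical. The Lagrangian approach comes from Ebin
and Marsden \cite{EM}, its use for singular limits from Ebin \cite{Eb}, and
analyticity at H\"older regularity from Serfati \cite{Se}. Exponentially
accurate slow manifolds of analytic differential equations go back to
Neishtadt \cite{Ne}; we use the iteration of MacKay \cite{Mac}, see also
\cite{KW}. For the primitive equations such manifolds were built from Gevrey
regularity by Temam and Wirosoetisno \cite{TW}. The stability argument is
Arnold's \cite{AK}, with the quartic invariant of \cite{WS,El}. Our function
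spaces are of the type studied by Spanne \cite{Sp} and Peetre \cite{Pe}.

\paragraph*{Results}
Set
$$T_\ep=\ep^{-1}|\log\ep|^{-1/4}.$$
Near a stable two-dimensional flow, balanced data give classical solutions
that converge up to the time $cT_\ep$ (Theorems \ref{long} and \ref{ema}).
The same time is reached for Vlasov-Poisson (Corollary \ref{vp}). Near a
cellular flow, an imbalance $\eta$ limits the validity to a time of order
$|\log\eta|$, and no less (Theorem \ref{sharp}). In particular no preparation
to a finite order in $\ep$ can guarantee more than a logarithmic time. We
also treat arbitrary bounded vorticities (Theorem \ref{yud}) and non-prepared
data (Theorem \ref{np}).

The main difficulty is that the H\"older norm of the vorticity may grow like
$e^{Ct}$, which would destroy the slow manifold at the time $|\log\ep|$. We
avoid this with a family of Banach algebras in which singular integrals are
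uniformly bounded, and in which the vorticity stays bounded until $cT_\ep$.

The upper bound is proved only for $(EP_\ep)$ and for small H\"older
exponents. It detects the failure of the quasi-neutral estimates, not
necessarily a singularity. We do not know whether $T_\ep$ is optimal for data
with zero imbalance.

\subsection{Notation}
We work on $\T^d=\R^d/\mathbb Z^d$, $d\ge2$, with $\int\rho=1$ and a fixed
$\alpha\in(0,1)$. A classical solution has $\rho>0$ and $(\rho,v)$ bounded in
$C^\alpha\times C^{1,\alpha}$ on compact time intervals. We write
$D_t=\dt+v\cdot\nabla$, $\Q=\nabla\Delta^{-1}\dv$ and $\Pp=I-\Q$. On
matrices, $\Q$ acts row by row. Our unknowns are
$$A=\nabla v=(\partial_jv^i),\quad \Omega=A-A^T,\quad \beta=\dv v,\quad
r=\frac{\rho-1}{\ep},\quad z=(\beta,r).$$
Thus $A=\Q(\beta I+\Omega)$. If $d=2$, we set
$\nabla^\perp=(-\partial_2,\partial_1)$, $\omega=\partial_1v^2-\partial_2v^1$
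and $q=\omega/\rho$, so that $D_tq=0$. Diffeomorphisms $X$ are of class
$C^{1,\alpha}$, with $X-\mathrm{id}$ periodic. The integer part is $[\cdot]$.
Unless stated otherwise, $c$ and $C$ are positive constants that depend only
on $d$, $\alpha$ and the limit flow.

\section{The Euler-Poisson system}

\subsection{Results}

In section \ref{slow} we define by an explicit recursion maps
$\Omega\mapsto S_n(\Omega)$, which depend on $\ep$. The first is
$S_1(\Omega)=(0,\ep\tr(\nabla\Pp v)^2)$. Their values have zero mean, so any
divergence-free field can be completed to a datum with $z_0=S_n(\Omega_0)$.
The {\it imbalance} of a datum is
$$\|z_0-S_{n_\ep}(\Omega_0)\|_{C^\alpha},\qquad
n_\ep=[\ep^{-1}|\log\ep|^{-1/8}].$$

\begin{defi}\label{stable}
A smooth steady solution $\bar v=\nabla^\perp\bar\psi$ of $(E)$ on $\T^2$,
with vorticity $\bar\omega$, is {\rm stable} in either of the following cases.
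\begin{itemize}
\item[(a)] $\bar\psi$ belongs to the space $\mathcal V$ spanned by
$\cos2\pi x_j$, $\sin2\pi x_j$, $j=1,2$.
\item[(b)] $\bar\psi$ is odd in each variable, $\bar\psi=\Gamma'(\bar\omega)$
with $\Gamma\in C^3(\R)$, and
$$\int|\nabla\Delta^{-1}h|^2+\Gamma''(\bar\omega)h^2\le-c\int h^2$$
for all $h$ odd in each variable. In this case we only consider data that,
like $\bar v$, are invariant under the two coordinate reflections.
\end{itemize}
A stable flow is {\rm cellular} if $\bar\psi$ is odd under two reflections of
the torus whose axes meet orthogonally at $0$, and $\nabla\bar v(0)\ne0$.
\end{defi}

The Taylor-Green flow $\bar\psi=\cos2\pi x_1-\cos2\pi x_2$ is cellular. For
an example of type (b), take $\nu>8\pi^2$, solve
$-\Delta\bar\psi=\nu\tanh\bar\psi$ with $\bar\psi>0$ in $(0,1/2)^2$ and zero
boundary values, and reflect oddly. Since $\tanh's<s^{-1}\tanh s$ for $s>0$,
the operator $-\Delta-\nu\tanh'\bar\psi$ is positive on the square, which
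gives (b).

\begin{theo}\label{long}
Let $\bar v$ be stable. There are $c_0,C_0,\delta_0>0$ with the following
property. Let
$$\ep^2\le\delta\le\delta_0,\qquad \theta=\delta|\log\delta|^{1/2},\qquad
|\log\delta|\le T\le c_0\theta^{-1/2}.$$
Assume that $\|\Pp v_0-\bar v\|_{C^{1,\alpha}}\le\delta$ and that the
imbalance is at most $\ep^2e^{-C_0T}$. Then $(EP_\ep)$ has a classical
solution on $[0,T]$, and on this interval
\begin{gather*}
\|\rho-1\|_\infty+\|\dv v\|_\infty+\ep\|D^2\phi\|_\infty\le C\ep^2,\\
\|v-\bar v\|_\infty\le C\delta T,\qquad
\|\nabla(v-\bar v)\|_\infty\le C\theta T^2,\qquad
\|\nabla v\|_{C^\alpha}+\|r\|_{C^\alpha}\le e^{CT}.
\end{gather*}
In particular, for $\delta=\ep^2$ one can take $T=cT_\ep$, and then
$\|v-\bar v\|_\infty\le C\ep$.
\end{theo}

To state the converse, consider all data with $\Pp v_0=\bar v$ and imbalance
at most $\eta$. Let $\mathcal T(\ep,\eta)$ be the supremum of the times up to
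which all the corresponding solutions are classical and satisfy
$\|\rho-1\|_\infty\le\ep$.

\begin{theo}\label{sharp}
Let $\bar v$ be cellular. There is $\alpha_0>0$ such that, if
$\alpha\le\alpha_0$ and $\ep$ is small,
$$c\,|\log\eta|\le\mathcal T(\ep,\eta)\le C\,|\log\eta|
\qquad\hbox{for }\ e^{-cT_\ep}\le\eta\le\ep^{C}.$$
\end{theo}

Next consider the Vlasov-Poisson system
\begin{equation}\label{VP}
\dt f+\xi\cdot\nabla_xf+\frac{\nabla\phi_f}{\ep}\cdot\nabla_\xi f=0,\qquad
1+\ep\Delta\phi_f=\int f\,d\xi .
\end{equation}

\begin{cor}\label{vp}
Let $(\rho,v)$ be given by Theorem \ref{long} with $\delta=\ep^2$ and
$T=cT_\ep$. Let $f\ge0$ be a classical solution of (\ref{VP}), compactly
supported in $\xi$, such that at $t=0$
$$\iint|\xi-v|^2f+\int|\nabla\phi_f-\nabla\phi|^2\le e^{-CT}.$$
Then $\iint|\xi-\bar v|^2f+\int|\nabla\phi_f|^2\le C\ep^2$ on $[0,T]$.
\end{cor}

Without any stability assumption we have the following result. It allows the
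vorticity to vary on scales smaller than any power of $\ep$.

\begin{theo}\label{yud}
Let $d=2$, $\|\omega_0\|_\infty\le R$,
$\|\omega_0\|_{C^\alpha}\le\exp(\ep^{-1/8})$ and $z_0=S_n(\Omega_0)$ with
$n=[\ep^{-1/2}]$. For small $\ep$, the solution is classical on
$[0,c|\log\ep|]$, with $c=c(\alpha,R)$, and there
$\|\rho-1\|_\infty+\|\dv v\|_\infty\le\ep$. If $\Pp v_0\to\bar v_0$
uniformly, then $v$ converges, locally uniformly in $(t,x)$, to the Yudovich
solution with datum $\bar v_0$.
\end{theo}

\subsection{Construction of the slow manifold}\label{slow}

\subsubsection{Heuristics}
In the plane, look for a flow $X=(e^{\sigma t}a_1,X^2(t,a_2))$. With
$F_2=\partial X^2/\partial a_2$ and $\rho=e^{-\sigma t}/F_2$, the system
reduces to
$$\ddot F_2+(\ep^{-2}+\sigma^2)F_2=\ep^{-2}e^{-\sigma t}.$$
This is a variant of Dawson's linear description of plane oscillations
\cite{Da}. The slow solution is a multiple of $e^{-\sigma t}$. A free
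oscillation of amplitude $\eta$ does not decay, and makes $F_2$ vanish at a
time close to $\sigma^{-1}|\log\eta|$. An accuracy $e^{-c/\ep}$ should thus
give a time of order $1/\ep$.

\subsubsection{A family of algebras}
For $N\ge1$ and $s>0$ put
$$\varphi_N(s)=s^\alpha+N^{-1}\min\{1,(e^Ns)^\alpha\}.$$
For a periodic, possibly complex, function $h$ and a ball $B$ of radius $s$,
let $h_B$ be the average of $h$ on $B$, and define
$$\osc(h,B)^2=\frac1{|B|}\int_B|h-h_B|^2,\qquad
\nN h=\|h\|_\infty+\sup_B\frac{\osc(h,B)}{\varphi_N(s)}.$$
This norm tolerates a rough part of size $1/N$ at all scales down to
$e^{-N}$.

\begin{lemme}\label{alg}
With constants independent of $N$:
\begin{itemize}
\item[(i)] $\nN{hk}\le\nN h\nN k$ and $\nN{\Q h}\le C\nN h$.
\item[(ii)] $\nN{h\circ X}\le C\nN h$ if $X$ and $X^{-1}$ are $2$-Lipschitz.
\item[(iii)] $\nN h\le C\|h\|_{C^\alpha}\le Ce^{\alpha N}\nN h$.
\item[(iv)] $\nN h\le CN\big(\|h\|_\infty+e^{-\alpha N}\|h\|_{C^\alpha}\big)$.
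\end{itemize}
\end{lemme}

\pf The function $\varphi_N$ is increasing,
$\varphi_N(\lambda s)\le\lambda^\alpha\varphi_N(s)$ for $\lambda\ge1$, and
$\sum_{j\ge0}\varphi_N(2^{-j})\le C$. The product estimate follows from
$hk-h_Bk_B=h(k-k_B)+k_B(h-h_B)$.

Let $\nN h=1$, and let $B$ have radius $s\le1/8$. Since $\Q$ vanishes on
constants, we may replace $h$ by $h-h_{2B}$, which we split on the torus into
a part supported in $2B$ and a remainder. By the $L^2$ bound, the first part
contributes $C\varphi_N(s)$ to $\osc(\Q h,B)$. The kernel of $\Q$ has
gradient $O(|x|^{-d-1})$, so the second part contributes at most
$$C\sum_{j\ge1}\frac{2^{-j}}{|2^jB|}\int_{2^jB}|h-h_{2B}|
\le C\sum_{j\ge1}2^{-j(1-\alpha)}\varphi_N(s).$$
Larger balls are handled by the $L^2$ bound. Summing the differences of
dyadic averages gives $\|\Q h\|_\infty\le C+C\sum_j\varphi_N(2^{-j})\le C$.

Point (ii) is a change of variables. Point (iii) follows from Campanato's
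characterization of $C^\alpha$ and
$s^\alpha\le\varphi_N(s)\le2e^{\alpha N}s^\alpha$. Point (iv) follows from
$\osc(h,B)\le C\min\{\|h\|_\infty,s^\alpha\|h\|_{C^\alpha}\}$. \fin

\subsubsection{Reformulation with Lagrangian unknowns}
For an invertible matrix field $F$, set $\Q_Fh=F^{-T}G$, where $G=\Q G$
solves
$$\Q\big[(\det F)\,F^{-1}(F^{-T}G-h)\big]=0 .$$
By Lemma \ref{alg} and a Neumann series, $\Q_F$ is well defined, uniformly
bounded and holomorphic in $F$ on a complex ball
$$\mathcal D_{s_0}=\{\nN{F-I}<s_0\},$$
where $s_0$ is small and independent of $N$. For a diffeomorphism $X$,
Piola's identity gives
\begin{equation}\label{piola}
\Q_{(F\circ X)DX}(h\circ X)=(\Q_Fh)\circ X .
\end{equation}
Taking $F=I$, we see that $\Q_F$ is also defined and holomorphic in a
$C^\alpha$ neighborhood of each $DX$.

Let $X$ be the flow of $v$, with $X(t_0)=\mathrm{id}$, and let $F=DX$. It
solves $\ddot X=\ep^{-1}\nabla\phi\circ X$. The field $\nabla\phi\circ X$ is
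determined by
$$D(\nabla\phi\circ X)=\Q_F\Big(\frac{\rho(t_0)/\det F-1}{\ep}\,I\Big)F,\qquad
\int(\nabla\phi\circ X)\det F=0,$$
so it is a smooth function of $X\in C^{1,\alpha}$. Picard's theorem gives a
unique local classical solution. It continues as long as $\nN\Omega+\nN z$ is
bounded and $\rho$ is bounded below.

Differentiating (\ref{sys}) gives
$$D_t\Omega=-\Omega A-A^T\Omega,\qquad D_t\beta=\frac r\ep-\tr A^2,\qquad
D_tr=-\frac\beta\ep-r\beta .$$
The first equation says that $\Omega\circ X=F^{-T}\Omega_0F^{-1}$, with
$\Omega_0=\Omega(t_0)$. Hence the pair $(F,z\circ X)$ solves
\begin{equation}\label{ode}
\dot F=\Phi(F,z),\qquad \dot z=\ep^{-1}Jz+g(F,z),
\end{equation}
where $J(\beta,r)=(r,-\beta)$ and
$$\Phi=\mathsf AF,\qquad g=-(\tr\mathsf A^2,\ r\beta),\qquad
\mathsf A=\Q_F(\beta I+F^{-T}\Omega_0F^{-1}).$$
We regard (\ref{ode}) as an equation for an arbitrary pair $(F,z)$, with
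$\Omega_0$ as a parameter.

Lagrangian quantities are continuous in time with values in $C^\alpha$.
Eulerian norms need not be, but by Lemma \ref{alg}(ii) they can jump by at
most a fixed factor. In our continuity arguments the assumed bounds are
improved by an arbitrarily large factor, so this causes no difficulty.

\subsubsection{Exponential estimates}
Define functions of $F$ by $Z_0=0$ and
$$\mathcal E_n=\ep^{-1}JZ_n+g(F,Z_n)-DZ_n[\Phi(F,Z_n)],\qquad
Z_{n+1}=Z_n+\ep J\mathcal E_n .$$
Thus $\mathcal E_n$ is the defect of invariance of the graph $z=Z_n(F)$. We
set $S_n(\Omega_0)=Z_n(I)$. The definition does not involve $N$ or $\alpha$,
and it commutes with the isometries of the torus.

\begin{theo}\label{manifold}
There are $c,C$, depending only on $d$ and $\alpha$, such that the following
holds for $M,N\ge1$ and $1\le n\le c/(\ep M)$.
\begin{itemize}
\item[(i)] If $u\in C^{1,\alpha}$ is divergence-free,
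$\Omega=\nabla u-\nabla u^T$ and $\nN\Omega\le M$, then $S_n(\Omega)$ has
zero mean and
$$\nN{S_n(\Omega)-(0,\ep\tr(\nabla u)^2)}\le C\ep^2M^3 .$$
\item[(ii)] If a classical solution satisfies $\nN{\Omega(t)}\le M$ on
$[0,T]$, then $\zeta=z-S_n(\Omega)$ satisfies
$$\nN{\zeta(t)}\le Ce^{CMt}\big(\nN{\zeta(0)}+M2^{-n}\big)$$
for all $t\le T$ such that the right-hand side is at most $M$.
\end{itemize}
\end{theo}

\pf The substitution $(t,\Omega,z,\ep)\to(Mt,\Omega/M,z/M,\ep M)$ preserves
(\ref{ode}) and the recursion, so we may take $M=1$.

{\it Step 1: bounds.} The maps $\Phi,g$ are holomorphic and bounded on
$\mathcal D_{s_0}\times\{\nN z<2\}$, hence Lipschitz in $z$ for $\nN z\le1$.
Let $|\cdot|_s$ be the supremum of the norm over $\mathcal D_s$. Since
$J^2=-I$, we have, omitting the argument $F$,
\begin{align*}
\mathcal E_{n+1}={}&g(Z_{n+1})-g(Z_n)-D(Z_{n+1}-Z_n)[\Phi(Z_{n+1})]\\
&-DZ_n[\Phi(Z_{n+1})-\Phi(Z_n)].
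\end{align*}
Clearly $|Z_1|_{s_0}\le C\ep$, and Cauchy's inequality gives
$|\mathcal E_1|_{3s_0/4}\le C\ep$. Put $s_n=3s_0/4-(n-1)K\ep$, with $K$
large, and suppose that
$$|\mathcal E_j|_{s_j}\le2^{1-j}|\mathcal E_1|_{s_1}\qquad(1\le j\le n).$$
Then $|Z_n|_{s_n}+|Z_{n+1}|_{s_n}\le C\ep$, with $C$ independent of $K$.
Cauchy's inequality now gives
$$|\mathcal E_{n+1}|_{s_{n+1}}\le C\ep\Big(1+\frac1{K\ep}+\frac1K\Big)
|\mathcal E_n|_{s_n}\le\frac12|\mathcal E_n|_{s_n}$$
if $K$ is large and $\ep$ is small. We continue while $s_n\ge s_0/2$, that
is for $n\le c/\ep$. On $\mathcal D=\mathcal D_{s_0/4}$ we obtain
\begin{equation}\label{Zn}
\nN{\mathcal E_n}\le C2^{-n},\qquad \nN{Z_n}+\|DZ_n\|\le C\ep,\qquad
\nN{Z_n-Z_1}\le C\ep^2 .
\end{equation}
As $Z_1(I)=\ep Jg(I,0)=(0,\ep\tr(\nabla u)^2)$, this proves the estimate in
(i).

{\it Step 2: change of labels.} Let $X$ be a diffeomorphism with
$DX\in\mathcal D$, and define $\Omega$ by
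$\Omega\circ X=DX^{-T}\Omega_0DX^{-1}$. By (\ref{piola}), the linear
isomorphism $(F,z)\mapsto((F\circ X)DX,z\circ X)$ conjugates (\ref{ode}) with
parameter $\Omega$, near $F=I$, to (\ref{ode}) with parameter $\Omega_0$. It
therefore conjugates the two recursions, and
\begin{equation}\label{cov}
Z_n(DX)=S_n(\Omega)\circ X .
\end{equation}

{\it Step 3: the mean.} Suppose that $\Omega_0$ is a curl. We show by
induction that $\int Z_n(DX)\det DX=0$ for all such $X$. Assume this for $n$,
and write $F=DX$ and $Z_n(F)=(\beta,r)\circ X$. The two-form $\Omega$ is the
image of an exact form, so it is exact, and $\beta$ has zero mean. Hence
there is $v\in C^{1,\alpha}$ with curl $\Omega$ and divergence $\beta$, and
$\Phi(F,Z_n)=D(v\circ X)$. Differentiating the induction hypothesis along
$X+s\,v\circ X$ gives
$$\int DZ_n[\Phi(F,Z_n)]\det F=-\int(\beta^2,r\beta)\,dx .$$
Since $\int\tr(\nabla v)^2=\int\beta^2$, the right-hand side equals
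$\int g(F,Z_n)\det F$. Thus $\int\mathcal E_n\det F=0$, which completes the
induction. Taking $X=\mathrm{id}$ finishes the proof of (i).

{\it Step 4: propagation.} Let $\nN{\zeta(t_0)}\le1/8$, and take labels at
time $t_0$. The function $\tilde\zeta=z\circ X-Z_n(F)$ satisfies
\begin{align*}
\dot{\tilde\zeta}-\ep^{-1}J\tilde\zeta={}&g(Z_n+\tilde\zeta)-g(Z_n)\\
&-DZ_n[\Phi(Z_n+\tilde\zeta)-\Phi(Z_n)]+\mathcal E_n .
\end{align*}
While $F\in\mathcal D$ and $\nN{\tilde\zeta}\le1/2$, the right-hand side has
norm at most $C(\nN{\tilde\zeta}+2^{-n})$, and $\nN{\dot F}\le C$. The group
$e^{tJ/\ep}$ has norm at most $2$. Hence these two conditions persist on
$[t_0,t_0+\tau]$, for some $\tau=\tau(d,\alpha)$, and there
$\nN{\tilde\zeta}\le C(\nN{\zeta(t_0)}+2^{-n})$. By (\ref{cov}),
$\tilde\zeta=\zeta\circ X$. So $\zeta(t)$ obeys the same bound, by Lemma
\ref{alg}(ii). Iterating over intervals of length $\tau$ proves (ii). \fin

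\subsection{Energy estimates and proof of Theorem \ref{long}}\label{energy}

Choose $M$ with $\nN{\bar\Omega}\le M-1$ for all $N$. Choose $L\ge1$ such
that $\nN\Omega\le M$ and $\nN z\le1$ imply $\|\nabla v\|_\infty\le L$. Set
$$N=LT+\alpha^{-1}|\log\theta|\le CT .$$
Let $\kappa_0\le1$ be a small constant, and consider an interval
$[0,T']\subset[0,T]$ on which the solution is classical and
\begin{equation}\label{boot}
\nN{\Omega-\bar\Omega}\le\kappa_0,\qquad \nN z\le1 .
\end{equation}
We will improve both bounds. They hold with room to spare at $t=0$.

Since $\delta\ge\ep^2$, we have $T\le T_\ep=o(n_\ep)$, while
$n_\ep=o(1/\ep)$. If $C_0$ is large and $\delta_0$ is small, Theorem
\ref{manifold} gives $\nN\zeta\le\ep^2$ on $[0,T']$. With $u=\Pp v$, it
follows that
\begin{equation}\label{slaved}
\nN\beta+\nN{r-\ep\tr(\nabla u)^2}+\nN{\rho-1}+\ep\nN{D^2\phi}\le C\ep^2 .
\end{equation}
This improves the second bound in (\ref{boot}). The momentum $\int\rho v$ is
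conserved \cite{Lo}, so $m=\int v$ satisfies $|m|\le C\delta$.

\paragraph*{The energy-Casimir functional}
In case (b), let $\omega_*=\bar\omega$. In case (a), let $\omega_*(t)$ be the
orthogonal projection of $\omega(t)$ on $\mathcal V$, and let
$\Gamma(s)=-s^2/(2\lambda)$ with $\lambda=4\pi^2$. In both cases
$\psi_*=\Delta^{-1}\omega_*=\Gamma'(\omega_*)$. Thus $v_*=\nabla^\perp\psi_*$
is, at each time, a steady Euler flow, with pressure
$$p_*=\tfrac12|v_*|^2+\Gamma(\omega_*)-\omega_*\Gamma'(\omega_*).$$
Put $h=\omega-\omega_*$.

\begin{lemme}\label{arnold}
On $[0,T']$ we have $\|h\|_{L^2}\le C\delta$.
\end{lemme}

\pf The quantity
$$\mathcal H=\frac12\int\big(\rho|v|^2+|\nabla\phi|^2\big)+\int\rho\,\Gamma(q)$$
is conserved. Let
$\mathcal H_0(\omega)=\frac12\|\nabla\Delta^{-1}\omega\|_{L^2}^2+\int\Gamma(\omega)$.
By (\ref{slaved}), $\Q v=O(\ep^2)$ and
$$\rho\,\Gamma(\omega/\rho)=\Gamma(\omega)
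+(\rho-1)\big(\Gamma(\omega)-\omega\Gamma'(\omega)\big)+O(\ep^4).$$
Therefore
$$\mathcal H=\mathcal H_0(\omega)+\int(\rho-1)p_*+\frac12\int|\nabla\phi|^2
+O(\delta^2+\ep^2\|h\|_{L^2}).$$
By the Poisson equation, the two integrals add up to
$$\tfrac12\|\nabla\phi-\ep\nabla p_*\|_{L^2}^2
-\tfrac12\ep^2\|\nabla p_*\|_{L^2}^2 .$$
Since $\Delta p_*=\tr(\nabla v_*)^2$, (\ref{slaved}) gives
$\|\Delta\phi-\ep\Delta p_*\|_{L^2}\le C(\ep\|h\|_{L^2}+\ep^2)$. We conclude
that
\begin{equation}\label{H}
\mathcal H=\mathcal H_0(\omega)-\tfrac12\ep^2\|\nabla p_*\|_{L^2}^2
+O(\delta^2+\ep^2\|h\|_{L^2}).
\end{equation}

In case (b), $p_*$ does not depend on time and $\bar\omega$ is a critical
point of $\mathcal H_0$. Taylor's formula and Definition \ref{stable} show
that $\mathcal H_0(\bar\omega)-\mathcal H_0(\omega)$ is comparable to
$\|h\|_{L^2}^2$, once $\kappa_0$ is small.

In case (a), the next eigenvalue of $-\Delta$ is $2\lambda$, so
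$-\mathcal H_0(\omega)$ is comparable to $\|h\|_{L^2}^2$. Write
$\omega_*=a\cos y_1+b\cos y_2$, where $y_j-2\pi x_j$ is constant in space.
Then $p_*=\lambda^{-1}ab\cos y_1\cos y_2$ up to a constant, and
$$\|\nabla p_*\|_{L^2}^2=\frac{a^2b^2}{2\lambda},\qquad
\frac34a^2b^2=\int\omega_*^4-\frac32\Big(\int\omega_*^2\Big)^2 .$$
For $k=2,4$, the integral $\int\omega_*^k$ differs by $O(\|h\|_{L^2}+\ep^2)$
from the conserved quantity $\int\rho q^k$. So the variation of
$\ep^2\|\nabla p_*\|_{L^2}^2$ can be included in the error term of (\ref{H}).

In both cases $\|h(0)\|_{L^2}\le C\delta$, and comparing (\ref{H}) at times
$0$ and $t$ gives $\|h\|_{L^2}^2\le C(\delta^2+\ep^2\|h\|_{L^2})$. \fin

\paragraph*{Uniform estimates}
Splitting the Biot-Savart integral at distance $\delta$ gives
$$\|\nabla\Delta^{-1}h\|_\infty\le
C\big(|\log\delta|^{1/2}\|h\|_{L^2}+\delta\|h\|_\infty\big),$$
so $\|v-v_*\|_\infty\le C\theta$. In case (a), for $e\in\mathcal V$,
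$$\frac d{dt}\int\omega_*e=\int(\omega v-\omega_*v_*)\cdot\nabla e=O(\delta).$$
Hence in both cases $\dt\omega_*=O(\delta)$ and
$\omega_*-\bar\omega=O(\delta T)$ in any norm. This proves the bound on
$\|v-\bar v\|_\infty$. Moreover
$$D_t(q-\omega_*)=-\dt\omega_*-(v-v_*)\cdot\nabla\omega_*=O(\theta),$$
so that $\|q-\bar\omega\|_\infty\le C\theta T$.

By Theorem \ref{manifold}(i) with $N=1$, $q(0)$ is bounded in $C^\alpha$. As
$q$ is transported, $\|q\|_{C^\alpha}\le Ce^{\alpha LT}$. Lemma \ref{alg}(iv)
and the choice of $N$ yield
$$\nN{q-\bar\omega}\le CN\big(\theta T+e^{\alpha(LT-N)}\big)\le C\theta T^2 .$$
Since $\omega=q+(\rho-1)q$, we obtain
$\nN{\Omega-\bar\Omega}\le C\theta T^2\le Cc_0^2$. For small $c_0$ this
improves (\ref{boot}), and the solution exists on $[0,T]$. The remaining
estimates follow from (\ref{slaved}) and Lemma \ref{alg}(i), (iii). \fin

\paragraph*{Modulated energy and proof of Corollary \ref{vp}}
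We use Brenier's computation \cite{Br}. Let $(\tilde\rho,\tilde v,\tilde\phi)$
satisfy the continuity and Poisson equations, and set
$$R=\dt\tilde v+\tilde v\cdot\nabla\tilde v-\ep^{-1}\nabla\tilde\phi .$$
Let $f$ solve (\ref{VP}), or let $f=\rho\,\delta_{\xi=v}$ for a classical
solution of $(EP_\ep)$. With $E=\nabla\phi_f-\nabla\tilde\phi$, put
$$\mathcal M=\frac12\iint|\xi-\tilde v|^2f+\frac12\int|E|^2 .$$
In $\dot{\mathcal M}$, the terms containing $1/\ep$ add up to
$$-\int(\tilde v\cdot E)\dv E
=\int\nabla\tilde v:\big(E\otimes E-\tfrac12|E|^2I\big).$$
Hence
\begin{equation}\label{mod}
\dot{\mathcal M}\le C\|\nabla\tilde v\|_\infty\mathcal M
+\Big|\iint R\cdot(\xi-\tilde v)f\Big| .
\end{equation}
For the solution of Theorem \ref{long}, $R=0$ and $\|\nabla v\|_\infty\le L$.
So $\mathcal M\le\ep^2$ on $[0,T]$ under the assumption of the corollary.
Since $v-\bar v$ and $\nabla\phi$ are uniformly $O(\ep)$, the result follows.
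\fin

\subsection{Proof of Theorem \ref{sharp}}

The lower bound is Theorem \ref{long}, with $\delta=\ep^2$ and
$T=|\log\eta|/(2C_0)$. For the upper bound, use coordinates along the two
axes, so that $\nabla\bar v(0)=\diag(\sigma,-\sigma)$ with $\sigma>0$. Set
$T=4|\log\eta|/\sigma$. We will construct a datum of imbalance at most $\eta$
for which $\|\rho-1\|_\infty\le\ep$ cannot hold on $[0,T]$.

\paragraph*{The background}
Let $(\rho^b,v^b,\phi^b)$ be the solution with $\Pp v^b(0)=\bar v$ and zero
imbalance, and let $X$ be its flow. We apply Theorem \ref{long} to it with
the exponent $1/2$ and $\delta=\ep^2$. By the restrictions on $\eta$, we may
assume that $\|\nabla(v^b-\bar v)\|_\infty\le\sigma/2$ on $[0,T]$.

Let $\Lambda$ denote any quantity bounded by $e^{CT}$, with $C$ depending
only on $\bar v$. This includes fixed powers of $1/\ep$, and the $C^{1/2}$
norms of $DX$, $(DX)^{-1}$, $\dt DX$, $\rho^b$ and $D^2\phi^b$. By symmetry
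$X(t,0)=0$, and at the origin
$$DX=\diag(F_1,F_2),\qquad \ep^{-1}D^2\phi^b=\diag(k_1,k_2),\qquad
\rho^b=\rho_* .$$
Here $k_j=O(1)$, both $\rho_*$ and $F_1F_2$ are $1+O(\ep^2)$, and
$-3\sigma/2\le\dot F_2/F_2\le-\sigma/2$.

Define $b(t)$ by
$$\ddot b=(k_2-\ep^{-2}\rho_*)b,\qquad b(0)=0,\qquad
\dot b(0)=\eta_0:=2Te^{-\sigma T/2}.$$
The coefficient is $-\ep^{-2}+O(1)$. So the modulus $\mathcal A$ of
$\dot b+ib/\ep$ satisfies $|\dot{\mathcal A}|\le C\ep\mathcal A$, and its
argument turns at the speed $\ep^{-1}+O(\ep)$. Since $\ep T\to0$, we have
$\eta_0/2\le\mathcal A\le2\eta_0$. There is thus a first time
$T_*\in[1,T]$ at which $\mathcal A=TF_2$. Moreover
\begin{equation}\label{amp}
|b|\le F_2/4\ \hbox{ on }[0,T_*],\qquad
\int_0^{T_*}\frac{\mathcal A}{F_2}\le CT,\qquad
|b(t_*)|F_1(t_*)\ge\frac{\ep T}3,
\end{equation}
where $t_*\in[T_*-4\ep,T_*]$ is a zero of $\dot b$.

\paragraph*{A nonlinear wave packet}
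Let $\chi\ne0$ be smooth, even in each variable, supported in the unit ball,
with $0\le\chi\le1$. Let $\mu=e^{BT}$, where $B$ is so large that all the
errors $\Lambda\mu^{-1/4}$ below are at most $\ep^2$. Put
$$\kappa(a)=\chi(\mu^{1/2}a)\cos\mu a_2,\qquad G=-\mu^{-2}\kappa,\qquad
w=b\,\partial_2G,\qquad Y=X+we_2 .$$
On the support of $\chi(\mu^{1/2}\cdot)$,
\begin{equation}\label{DY}
DY=\diag(F_1,F_2+b\kappa)+O(\Lambda\mu^{-1/4}),
\end{equation}
and this expansion can be differentiated once in time. By (\ref{amp}), $Y$ is
a local diffeomorphism for $t\le T_*$. Being homotopic to the identity, it is
a diffeomorphism. Define
$$\tilde\rho=Y_\#\rho^b(0),\qquad \tilde v=\dot Y\circ Y^{-1},\qquad
1+\ep\Delta\tilde\phi=\tilde\rho .$$
By (\ref{amp}) and (\ref{DY}), $\int_0^{T_*}\|\nabla\tilde v\|_\infty\le CT$.

Write $\simeq$ for equality up to an error $\Lambda\mu^{-7/4}$ in $L^2$. We
claim that the residual $R$ satisfies $R\simeq0$. Indeed
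$$R\circ Y=\ddot we_2-\ep^{-1}(\nabla\phi^b\circ Y-\nabla\phi^b\circ X)
-\ep^{-1}\nabla(\tilde\phi-\phi^b)\circ Y .$$
Since $\|w\|_{L^2}\le\Lambda\mu^{-3/2}$, the second term is
$\simeq-k_2we_2$. For the third, let $\vartheta=w\circ Y^{-1}$. Then
$X\circ Y^{-1}(y)=y-\vartheta e_2$, so that
$$\tilde\rho=\rho^b(y-\vartheta e_2)(1-\partial_2\vartheta)
=\rho^b-\partial_2W,\qquad W=\int_{y_2-\vartheta}^{y_2}\rho^b(y_1,s)\,ds .$$
Thus $\ep\nabla(\tilde\phi-\phi^b)=-\Q(We_2)\simeq-\rho_*\Q(\vartheta e_2)$.
Now $\|\partial_1G\|_{L^2}\le C\mu^{-2}$, which gives
$$DY^T(we_2)\simeq w(F_2e_2+\nabla w)\simeq\nabla\big(bF_2G+w^2/2\big).$$
Hence $\vartheta e_2\simeq\nabla[(bF_2G+w^2/2)\circ Y^{-1}]$, and
$\Q(\vartheta e_2)\simeq\vartheta e_2$. Altogether
$$R\circ Y\simeq(\ddot w-k_2w+\ep^{-2}\rho_*w)e_2=0 .$$

\paragraph*{Conclusion}
Take $\rho_0=\rho^b(0)$ and $v_0=v^b(0)+\eta_0\nabla G$. This datum is
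symmetric, $\Pp v_0=\bar v$, and $v_0\simeq\tilde v(0)$. Its imbalance is
$\eta_0\|\Delta G\|_{C^\alpha}\le C\eta_0\mu^\alpha$. This is at most
$e^{-\sigma T/4}=\eta$ if $\alpha\le\alpha_0:=\min\{1/2,\sigma/(8B)\}$.

Suppose that its solution is classical on $[0,t_*]$, with
$\|\rho-1\|_\infty\le\ep$. Then (\ref{mod}) gives
$\nabla\phi\simeq\nabla\tilde\phi$. At time $t_*$ we test against
$\varkappa=\kappa\circ Y^{-1}$, which satisfies
$\|\varkappa\|_{L^1}\le C\mu^{-1}$ and
$\|\nabla\varkappa\|_{L^2}\le\Lambda\mu^{1/2}$. On the one hand,
$$\Big|\int(\rho-\tilde\rho)\varkappa\Big|\le\Lambda\mu^{-5/4}.$$
On the other hand, by (\ref{DY}) and (\ref{amp}),
$$\Big|\int(\tilde\rho-1)\varkappa\Big|=\Big|\int(\rho_0-\det DY)\kappa\Big|
\ge|b|F_1\int\kappa^2-C\ep^2\mu^{-1}\ge c\,\ep T\mu^{-1}.$$
Therefore $\|\rho(t_*)-1\|_\infty\ge c\,\ep T$. This is a contradiction for
small $\ep$, since $T\to\infty$. \fin

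\subsection{Proof of Theorem \ref{yud}}

Here constants may depend on $R$. Set $N_0=\alpha^{-1}\ep^{-1/8}$,
$N=\ep^{-1/4}$ and $M=C_1N$, with $C_1$ large. By Lemma \ref{alg}(iv),
$\|\Omega_0\|_{(N_0)}\le CN_0$. Theorem \ref{manifold}(i) then gives
$\|\rho_0-1\|_{(N_0)}\le1/2$, so $\|q_0\|_\infty\le2R$ and
$\|q_0\|_{C^\alpha}\le Ce^{\alpha N_0}$. With
$$\ell(t)=N_0+\int_0^t\|\nabla v\|_\infty ,$$
we have $\|q(t)\|_{C^\alpha}\le Ce^{\alpha\ell(t)}$. Hence
$\|q\|_{(\ell)}\le C\ell$, and $\nN q\le CN$ if $\ell\le N$.

Assume that $\ell\le N$, $\nN\Omega\le M$ and $\nN z\le1$ on a subinterval of
$[0,|\log\ep|]$ starting at $0$. Since $M|\log\ep|=o(n)$ and
$n=o(1/(\ep M))$, Theorem \ref{manifold} gives
$$\nN z\le C\ep M^2=O(\ep^{1/2}),\qquad
\nN\beta+\nN{(\rho-1)q}\le C\ep^2M^3=O(\ep^{5/4}).$$
From $\omega=q+(\rho-1)q$ we get, for small $\ep$, $\nN\Omega\le CN$ and
$\|\nabla v\|_\infty\le C\ell$, with $C$ independent of $C_1$. Thus
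$\ell(t)\le N_0e^{Ct}$, and all the assumptions are improved for
$t\le c|\log\ep|$.

Finally, $\omega$ is bounded, $\beta\to0$, $\dt\omega=-\dv(\omega v)$, and
$\int v$ is constant up to $o(1)$. So $v$ is relatively compact for locally
uniform convergence. Each limit solves $(E)$ with bounded vorticity, and is
unique by \cite{Yu}. \fin

\subsection{Non-prepared initial data}

\begin{theo}\label{np}
Let $d\ge2$, and let $\bar v\in L^\infty(0,T;C^{1,\alpha})$ solve $(E)$, with
flow $\bar X$. Assume that $z_0$ is bounded in $C^\alpha$ and that
$\iota_\ep=\|\Pp v_0-\bar v(0)\|_{C^{1,\alpha}}\to0$. For small $\ep$, the
solution of $(EP_\ep)$ is classical on $[0,T]$, and its flow $X$ satisfies
$$\|X-\bar X\|_{C^{1,\alpha}}
+\|e^{it/\ep}(\beta+ir)\circ X-\gamma\circ\bar X\|_{C^\alpha}
\le C(\ep+\iota_\ep).$$
Here $C$ also depends on $T$ and on the bound for $z_0$, and $\gamma$ solves
the linear equation
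$$\dt\gamma+\bar v\cdot\nabla\gamma=-\tr(\nabla\bar v\,D^2\Delta^{-1}\gamma),
\qquad \gamma(0)=\beta_0+ir_0 .$$
\end{theo}

\pf Take labels at time $0$, and write $(\beta+ir)\circ X=e^{-it/\ep}y$. Then
(\ref{ode}) becomes $\dot Y=U(Y,t/\ep)$ for $Y=(F,y)$. The field $U(Y,\tau)$
is a trigonometric polynomial in $\tau$ and a polynomial in $(y,\bar y)$. It
is smooth for $F$ near the compact curve $D\bar X([0,T])\subset C^\alpha$.

The field $\Phi$ is affine in $z$, so its average in $\tau$ is $\Phi(F,0)$.
The terms of $g$ of degree $0$ and $2$ in $z$ produce odd harmonics, which
have zero average. The averaged system is therefore
$$\dot F=\Phi(F,0),\qquad \dot y=-\tr\big(\mathsf A(F,0)\,\Q_F(yI)\big).$$
When $\Omega_0$ is the curl of $\bar v(0)$, its solution is
$(D\bar X,\gamma\circ\bar X)$, which exists on $[0,T]$.

Let $U_1$ be the primitive in $\tau$ of $U-\langle U\rangle$ with zero
average. Then $Y-\ep U_1(Y,t/\ep)$ solves the averaged system up to
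$O(\ep+\iota_\ep)$. Gronwall's lemma gives the estimates on $DX$ and $y$, and
hence existence on $[0,T]$. The mean of $X-\bar X$ is controlled by
conservation of momentum. \fin

In particular, $\Omega$ stays bounded in $C^\alpha$. By Theorem
\ref{manifold} with $N=1$ and $n=[c/\ep]$, a solution that starts on the
graph of $S_n$ stays $O(e^{-c'/\ep})$ close to it on the whole of $[0,T]$.

\section{The Euler-Monge-Amp\`ere system}

\subsection{Result}

The map $x+\ep\nabla\phi$ is the optimal transport of $\rho$ to the Lebesgue
measure. We use three standard facts \cite{BL,Lo}. The potential $\phi$ is
unique up to a constant. Classical solutions conserve the momentum
$\int\rho v$. They also conserve the energy
$\frac12\int\rho(|v|^2+|\nabla\phi|^2)$.

\begin{theo}\label{ema}
Theorems \ref{long}, \ref{yud}, \ref{manifold} and \ref{np} hold for
$(EMA_\ep)$, with maps $S_n$ defined by the same recursion from the field $g$
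of (\ref{gma}) below.
\end{theo}

\subsection{Linearization of the Monge-Amp\`ere operator}

Write
$$\det(I+\ep H)=1+\ep\tr H+\ep^2P_\ep(H),\qquad
P_\ep(H)=\sum_{k=2}^d\ep^{k-2}\sigma_k(H),$$
where $\sigma_k$ is the sum of the principal minors of order $k$. The next
lemma takes the place of the $H^s$ linearization in \cite{Lo}.

\begin{lemme}\label{lin}
Let $F$ vary in an open set on which $\Q_F$ is holomorphic and bounded for
$\nN\cdot$. If $\ep\nN r\le c$, the equation
$$H=\Q_F\big((r-\ep P_\ep(H))I\big)$$
has a unique solution with $\nN H\le C\nN r$. It is holomorphic in $(F,r)$,
and
$$\nN{H-\Q_F(rI)}\le C\ep\nN r^2 .$$
The constants depend only on $d$, $\alpha$ and the bound for $\Q_F$. If
$F=I$, and $r$ is real with zero mean, then $H=D^2\phi$, where $\phi$ solves
the Monge-Amp\`ere equation with $\rho=1+\ep r$. Moreover
$\int P_\ep(H)=0$.
\end{lemme}

\pf The unknown $K=\ep H$ solves $K=\Q_F((\ep r-P_1(K))I)$. The polynomial
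$P_1$ vanishes to second order at $0$. By the algebra property, the
right-hand side is a contraction on a small ball. This gives the first
assertions, and shows that $\ep H$ is a convergent power series in $\ep r$.

If $F=I$, then $H=D^2\phi$ with $\phi=\Delta^{-1}(r-\ep P_\ep(H))$. The
minors of a periodic Hessian have zero integral. Hence $\int P_\ep(H)=0$ and
$\Delta\phi=r-\ep P_\ep(H)$, which is the Monge-Amp\`ere equation. Finally
$I+\ep H>0$, because $\ep H$ is small. \fin

\subsection{Proof of Theorem \ref{ema}}

The terms of the power series for $H$ are built from products and from
$\Q_F$. By (\ref{piola}), $H$ thus commutes with changes of labels, and along
a solution it equals $D^2\phi\circ X$. Local existence and continuation
follow as before, provided that $\ep\nN r$ is small. This is the case in all
our arguments.

The only change in the equations is
$D_t\beta=r/\ep-P_\ep(D^2\phi)-\tr A^2$. So (\ref{ode}) holds with
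\begin{equation}\label{gma}
g=-\big(\tr\mathsf A^2+P_\ep(H),\ r\beta\big).
\end{equation}
The new term has the same scaling in $M$ as the others. It is holomorphic,
uniformly bounded for $\nN z<2$, covariant, and zero at $r=0$. Its Eulerian
mean vanishes when $r$ has zero mean. These are all the properties of $g$
used in the four steps of Theorem \ref{manifold}, and $S_1$ is unchanged.
Theorem \ref{yud} follows with the same proof.

In section \ref{energy}, the bounds (\ref{slaved}) still hold, and they give
$$\rho-1-\ep\Delta\phi=\ep^2P_\ep(D^2\phi)=O(\ep^4),\qquad
\int(\rho-1)|\nabla\phi|^2=O(\ep^4).$$
So the changes in the field equation and in the energy both fall into the
error term of (\ref{H}). The rest of the proof of Theorem \ref{long} is
unchanged.

For non-prepared data, Lemma \ref{lin} gives
$P_\ep(H)=\sigma_2(\Q_F(rI))+O(\ep)$ in $C^\alpha$. The leading term is
quadratic in $z$ and does not contribute to the averaged system. Hence
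Theorem \ref{np} holds, with the same equation for $\gamma$. \fin

\end{document}
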